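\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Static large deviations: a short proof]{A short proof of the
static large deviations principle for a reaction-diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Farf\'an, Landim and Tsunoda
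  on the large deviations of the empirical measure under the stationary
  state of the Glauber--Kawasaki dynamics on the one-dimensional torus.
  We label a long piece of trajectory by the stationary solution to
  which it comes closest. The weights of the stationary solutions are
  determined by the fact that the labels of two such pieces have the
  same law. The argument involves no stopping times, and the lower
  semicontinuity of the rate function is obtained as a by-product.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The stationary state of a non-reversible particle system is seldom
explicit, and its large deviations are usually derived from those of
the dynamics \cite{bdgjl}. The model for such derivations is the theory
of Freidlin and Wentzell \cite{fw}, which was carried over to boundary
driven exclusion processes by Bodineau and Giacomin \cite{bg} and by
Farf\'an \cite{f}. In these systems the hydrodynamic equation has only
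one equilibrium.

This article concerns the Glauber--Kawasaki dynamics of De Masi,
Ferrari and Lebowitz \cite{dfl}. Its hydrodynamic equation,
\begin{equation}
\label{rdeq}
\partial_t \rho \;=\; (1/2)\,\Delta\rho \;+\; B(\rho) \;-\; D(\rho)\;,
\end{equation}
may have several equilibria. The dynamical large deviations were
obtained by Jona-Lasinio, Landim and Vares \cite{jlv} and by Landim and
Tsunoda \cite{lt}. From the latter result, Farf\'an, Landim and Tsunoda
\cite{flt} deduced the static large deviations principle, stated below
as Theorem \ref{sldp}. Their proof follows \cite[Chapter 6]{fw}. It
expresses the stationary state through the Markov chain of the
successive returns to the neighborhoods of the equilibria, and it
requires a detailed study of the quasi-potential in the weak topology.
A similar chain is used in \cite{m} for a stochastic wave equation.

Another approach consists in extracting a subsequence along which a
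large deviations principle holds, and then identifying the rate
function. Borkar and Sundaresan \cite{bs} did this for mean field
models, but returned to the embedded chain to compute the values of the
rate function at the equilibria. Puhalskii \cite{p} computed these
values by balancing the probability fluxes across cuts of the state
space. His theorem assumes that the equilibria form a locally finite
set and that nearby points can be joined at a small cost. Neither
assumption is available here. Non-constant equilibria come in circles,
and a profile which is weakly close to an equilibrium may be expensive
to create (see Subsection \ref{comments}).

We prove the theorem of \cite{flt}, under the same hypotheses, by the
following argument. As in \cite{bs,p}, we start from a subsequential
rate function $U$. To a trajectory observed in a long time window we
attach a label, the index of the family of equilibria to which it comes
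closest, on average, in a unit of time. The only analytical fact we
need is that a trajectory of bounded cost passes through a profile
which can be joined to the family given by its label, in both
directions, at a small cost. This reduces the computation of $U$ to
that of its values $u_i$ at the equilibria. It also shows that two
distant windows carry the labels $i$ and $j$ with probability roughly
$\exp\{-N(u_i+v_{ij})\}$, where $v_{ij}$ is the cost of going from $i$
to $j$. By stationarity, the two labels have the same law, and the
Markov chain tree theorem then gives the $u_i$.

\section{Notation and Results}
\label{sec2}

\subsection{Reaction-diffusion model}

Let $\T_N=\Z/N\Z$ and $X_N=\{0,1\}^{\T_N}$. For $\eta\in X_N$, we write
$\eta^{x,x+1}$ for $\eta$ with the values at $x$ and $x+1$ exchanged,
$\eta^x$ for $\eta$ with the value at $x$ flipped, and $\tau_x\eta$ for
$\eta(x+\cdot)$. Fix a strictly positive function $c$ on $\{0,1\}^\Z$
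which depends on finitely many coordinates, and let $c_-$, $c_+$ be its
minimum and its maximum. The process $\eta_t$ has generator
$\mc L_N=N^2\mc L_K+\mc L_G$, where
\begin{gather*}
(\mc L_Kf)(\eta) \;=\; \frac12\sum_{x\in\T_N}[f(\eta^{x,x+1})-f(\eta)]\;,\\
(\mc L_Gf)(\eta) \;=\; \sum_{x\in\T_N}c(\tau_x\eta)\,[f(\eta^x)-f(\eta)]\;.
\end{gather*}
It is irreducible, and $\mu^N$ denotes its stationary state. With
$\nu_\rho$ the Bernoulli product measure of density $\rho$, set
\begin{equation*}
B(\rho)=\int[1-\eta(0)]\,c(\eta)\,d\nu_\rho\;,\quad
D(\rho)=\int\eta(0)\,c(\eta)\,d\nu_\rho\;,\quad F=B-D\;.
\end{equation*}
The polynomials $B$ and $D$ are positive on $(0,1)$, and
$F(0)>0>F(1)$.

Let $\T=\R/\Z$, and let $\M_+$ be the compact space of nonnegative
measures on $\T$ of mass at most $1$, with a distance $d$ inducing the
weak topology. The measures with a density bounded by $1$ form a closed
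subset $\M_{+,1}$. We identify them with their densities and call them
profiles. The scalar product of $L^2(\T)$ is written
$\lan\cdot,\cdot\ran$. The empirical measure and its stationary law are
\begin{equation*}
\pi^N(\eta)\;=\;\frac1N\sum_{x\in\T_N}\eta(x)\,\delta_{x/N}\;,\qquad
\mc P^N\;=\;\mu^N\circ(\pi^N)^{-1}\;.
\end{equation*}
All limit points of a sequence $\pi^N(\eta^N)$, $\eta^N\in X_N$, are
profiles, and every profile is the limit of such a sequence.

\subsection{Dynamical large deviations}

The space $D([0,T],\M_+)$ carries the Skorohod topology. Recall that
the maps $\pi\mapsto\pi_0$ and $\pi\mapsto\pi_T$ are continuous, and
that convergence to a continuous path is uniform. Let $Q_{T,\eta}$ be
the law of $(\pi^N(\eta_t):0\le t\le T)$ when $\eta_0=\eta$.

Set $\chi(r)=r(1-r)$ and $\psi(r)=e^r-1-r$. For
$\rho\in D([0,T],\M_{+,1})$ and $G\in C^{1,2}([0,T]\times\T)$, let
$J_G(\rho)=L_G(\rho)-R_G(\rho)$, where
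\begin{align*}
L_G(\rho) &= \lan\rho_T,G_T\ran-\lan\rho_0,G_0\ran
-\int_0^T\Big\{\lan\rho_t,\partial_tG_t+\tfrac12\Delta G_t\ran
+\lan F(\rho_t),G_t\ran\Big\}\,dt\;,\\
R_G(\rho) &= \int_0^T\Big\{\tfrac12\lan\chi(\rho_t),(\nabla G_t)^2\ran
+\lan B(\rho_t),\psi(G_t)\ran+\lan D(\rho_t),\psi(-G_t)\ran\Big\}\,dt\;.
\end{align*}
This is the functional $J_{T,G}$ of \cite{flt}, with its linear part
set apart. The cost of $\rho$ is $I_T(\rho)=\sup_GJ_G(\rho)$ if
$\nabla\rho\in L^2([0,T]\times\T)$. All other paths of $D([0,T],\M_+)$
have infinite cost. For a profile $\gamma$, let $I_T(\pi|\gamma)$ be
equal to $I_T(\pi)$ if $\pi_0=\gamma$, and to $\infty$ otherwise.

A rate function is said to be good if its level sets are compact, and
all large deviations principles below have speed $N$. Our starting
point, as in \cite{flt}, is the following result
\cite[Theorem 2.5 and Proposition 4.1]{lt}.

\begin{theorem}
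\label{dldp}
Suppose that $B$ and $D$ are concave on $[0,1]$. Let $T>0$, and let
$\eta^N\in X_N$ be such that $\pi^N(\eta^N)$ converges to a profile
$\gamma$. Then $Q_{T,\eta^N}$ satisfies a large deviations principle on
$D([0,T],\M_+)$ with the good rate function $I_T(\cdot|\gamma)$. Paths
of finite cost belong to $C([0,T],\M_{+,1})$.
\end{theorem}

The theorem also applies to configurations given only along a
subsequence of $N$'s, since the missing terms can be filled in.

\subsection{Static large deviations}

Let $\M_{\rm sol}$ be the set of profiles $\bar\rho\in C^2(\T)$ which
solve
\begin{equation}
\label{seeq}
(1/2)\,\Delta\bar\rho\;+\;F(\bar\rho)\;=\;0\;.
\end{equation}
We assume that $\M_{\rm sol}$ is a disjoint union
$\M_1\cup\dots\cup\M_l$, where $\M_i$ is the compact set formed by the
translates of one solution $\bar\rho_i$. For $\varrho,\varrho'\in\M_+$,
let
\begin{gather*}
V(\varrho,\varrho')\;=\;\inf\big\{I_T(\pi):T>0\,,\ \pi_0=\varrho\,,\
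\pi_T=\varrho'\big\}\;,\\
V_i(\varrho)\;=\;\inf_{\bar\rho\in\M_i}V(\bar\rho,\varrho)\;,\qquad
v_{ij}\;=\;V_i(\bar\rho_j)\;.
\end{gather*}
The $v_{ij}$ are finite by Lemma \ref{bounded} below. Let $\ms T(i)$ be
the set of trees on $\{1,\dots,l\}$ whose edges are oriented towards
the root $i$, and define
\begin{equation*}
w_i=\min_{g\in\ms T(i)}\sum_{(m,n)\in g}v_{mn}\;,\quad
w=\min_iw_i\;,\quad
W(\varrho)=\min_i\big\{w_i-w+V_i(\varrho)\big\}\;.
\end{equation*}
The next statement is the main result of \cite{flt}, where it is
Theorem 2.7. (We use the numbering of the arXiv version.)

\begin{theorem}
\label{sldp}
Suppose that $c$ is strictly positive, that $B$ and $D$ are concave on
$[0,1]$, and that \eqref{seeq} has finitely many solutions up to
translations. Then, for all closed sets $\mc C$ and all open sets
$\mc O$ of $\M_+$,
\begin{equation*}
\limsup_{N\to\infty}\frac1N\log\mc P^N(\mc C)\le-\inf_{\mc C}W\;,\qquad
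\liminf_{N\to\infty}\frac1N\log\mc P^N(\mc O)\ge-\inf_{\mc O}W\;.
\end{equation*}
The function $W$ is lower semicontinuous, its level sets are compact,
and it is bounded on $\M_{+,1}$.
\end{theorem}

The proof gives the explicit bound $W\le c_+-\log\sinh c_-$ on
$\M_{+,1}$.

\subsection{Comments and Remarks}
\label{comments}

Besides Theorem \ref{dldp}, we use only interior regularity for the
heat equation and the textbook facts recalled at the beginning of
Section \ref{sec5}. No result of \cite{flt} is assumed. Concavity
enters through Theorem \ref{dldp} alone.

The quasi-potential is in general discontinuous at the equilibria. For
$c\equiv1$, the stationary state is $\nu_{1/2}$, the only equilibrium
is $1/2$, and $W=V_1$ is the relative entropy. It equals $\log2$ at all
$\{0,1\}$-valued profiles, and these are dense in $\M_{+,1}$. This is
why the theorem of \cite{p} does not apply. It is also why our labels
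involve an average in time: a trajectory of bounded cost which spends a
unit of time near an equilibrium is, at some instant, uniformly close
to it.

Several steps of \cite{flt} are no longer needed. These are the
embedded chain, the estimates of hitting times, the cost of
time-reversed solutions, the $L^2$-continuity of $V_i$ at the
equilibria, the surgery of paths which shows that each $V_i$ is lower
semicontinuous, and the convergence theorem of Chen and Matano
\cite{cm}. We do not revisit the concentration on stable equilibria,
which is derived from Theorem \ref{sldp} in \cite[Section 7]{flt}.

The use of a subsequential rate function and equation \eqref{bellman}
are taken from \cite{bs,p}, and the idea that a balance of fluxes
determines the weights is taken from \cite{p}. Lemma \ref{energy} is a
weak form of \cite[Proposition 4.2]{lt}. Lemma \ref{long} is a variant
of \cite[Corollary 4.6]{flt}, and the two paths used in Lemma
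\ref{cheap} come from \cite[Lemmata 4.8 and 5.1]{flt}. Lemma
\ref{mixture} is an instance of the large deviations principle for
mixtures \cite{diz}. We include proofs of all of them. What we have not
found in the literature is the labelling of time windows, in
Propositions \ref{visit} and \ref{weights}.

Section \ref{sec3} collects four properties of $I_T$. In Section
\ref{sec4} we show that a trajectory visits the equilibria given by its
label, and in Section \ref{sec5} we prove Theorem \ref{sldp}.

\section{The dynamical rate function}
\label{sec3}

The goal of this section is Lemma \ref{long}, according to which a long
path of bounded cost spends a unit of time near some set $\M_i$. We
write $I_{[s,t]}(\pi)$ for the cost of the restriction of $\pi$ to
$[s,t]$. It is nonnegative because $J_0=0$.

\begin{lemma}
\label{add}
For $0<s<T$, $I_T(\pi)=I_{[0,s]}(\pi)+I_{[s,T]}(\pi)$.
\end{lemma}

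\begin{proof}
The inequality $\le$ holds because $J_G$ splits in the same way. For
the converse we may assume that $I_T(\pi)<\infty$, so that $\pi$ is
continuous. Let $G$ be the juxtaposition of test functions $G^1$ on
$[0,s]$ and $G^2$ on $[s,T]$. Let $\phi_\e(t)=\phi((t-s)/\e)$, where
$\phi$ is smooth, vanishes near $0$ and equals $1$ outside $[-1,1]$.
Then $\phi_\e G$ is a test function on $[0,T]$ and, as $\e\downarrow0$,
\begin{equation*}
-\int_0^T\phi_\e'(t)\,\lan\pi_t,G_t\ran\,dt\;\longrightarrow\;
\lan\pi_s,G^1_s\ran-\lan\pi_s,G^2_s\ran\;.
\end{equation*}
The other terms converge by bounded convergence. Hence
$J_{\phi_\e G}(\pi)\to J_{G^1}(\pi)+J_{G^2}(\pi)$, and it remains to
optimize over $G^1$ and $G^2$.
\end{proof}

In particular, $V$ satisfies the triangle inequality. Since Theorem
\ref{dldp} holds for arbitrary sequences of initial configurations, the
level sets remain compact when the initial profile is left free.

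\begin{lemma}
\label{compact}
For all $T>0$ and $a\ge0$, the set $\{I_T\le a\}$ is compact.
\end{lemma}

\begin{proof}
Let $I_T(\rho^n)\le a$. We may assume that $\rho^n_0$ converges to a
profile $\gamma$. Let $\mc U_n$ be the open ball of radius $1/n$ around
$\rho^n$, for a distance inducing the Skorohod topology. By the lower
bound of Theorem \ref{dldp}, there are $N_n\uparrow\infty$ and
$\xi^n\in X_{N_n}$ such that
\begin{equation*}
d\big(\pi^{N_n}(\xi^n),\rho^n_0\big)\;\le\;1/n\;,\qquad
Q_{T,\xi^n}(\mc U_n)\;\ge\;e^{-N_n(a+1/n)}\;.
\end{equation*}
Let $\mc C_m$ be the closure of $\bigcup_{n\ge m}\mc U_n$. The upper
bound, applied to the sequence $\xi^n$, gives
$\inf_{\mc C_m}I_T(\cdot|\gamma)\le a$. As $I_T(\cdot|\gamma)$ is good,
the sets $\mc C_m\cap\{I_T(\cdot|\gamma)\le a\}$ are nonempty and
compact. They decrease, and a point of their intersection is a limit
point of $\rho^n$ of cost at most $a$.
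\end{proof}

The next estimate is obtained by using the path itself as a test
function.

\begin{lemma}
\label{energy}
There is a finite constant $C_0$ such that, for every path $\rho$ on
$[0,1]$ of finite cost,
\begin{equation*}
\int_{1/4}^{3/4}\|\nabla\rho_t\|_2^2\,dt\;\le\;C_0\,\{I_1(\rho)+1\}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a smooth function $\phi:\R\to[0,1]$, supported in $(1/8,7/8)$ and
equal to $1$ on $[1/4,3/4]$. Let $\iota$ be a smooth, even probability
density on $\R\times\T$, supported in $\{|t|\le1/8\}$. Extend $\rho$ by
$0$, and set $\widehat\rho=\iota*\rho$ and
$G=\iota*(\phi\widehat\rho)$. The function $G$ is smooth, takes values
in $[0,1]$ and vanishes at $t=0,1$. Since convolution with $\iota$ is
self-adjoint,
\begin{equation*}
-\int_0^1\lan\rho_t,\partial_tG_t+\tfrac12\Delta G_t\ran\,dt\;=\;
-\frac12\int_0^1\phi'\,\|\widehat\rho_t\|_2^2\,dt
\;+\;\frac12\int_0^1\phi\,\|\nabla\widehat\rho_t\|_2^2\,dt\;.
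\end{equation*}
Since it is a contraction in $L^2$ and $\chi\le1/4$,
\begin{equation*}
\frac12\int_0^1\lan\chi(\rho_t),(\nabla G_t)^2\ran\,dt\;\le\;
\frac18\int_0^1\phi\,\|\nabla\widehat\rho_t\|_2^2\,dt\;.
\end{equation*}
The term with $\phi'$ and the terms of $J_G$ which contain $F$, $B$ or
$D$ are bounded, in total, by a constant $C$ independent of $\rho$ and
$\iota$. Thus
$I_1(\rho)\ge(3/8)\int_0^1\phi\,\|\nabla\widehat\rho_t\|_2^2\,dt-C$. To
conclude, let $\iota$ tend to the Dirac mass.
\end{proof}

For an integer $T\ge1$ and $\pi\in D([0,T],\M_+)$, let
\begin{equation}
\label{di}
\mf d_i(\pi)\;=\;\min_{k=0,\dots,T-1}\ \int_k^{k+1}d(\pi_t,\M_i)\,dt\;,
\qquad1\le i\le l\;.
\end{equation}
These functionals are continuous, because Skorohod convergence implies
convergence at almost every time.

\begin{lemma}
\label{long}
For all $a,\delta>0$, there is an integer $T$ such that
$\min_i\mf d_i(\pi)\le\delta$ whenever $I_T(\pi)\le a$.
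\end{lemma}

\begin{proof}
Suppose that the assertion fails. For each $n$, take a counterexample
on $[0,n^2]$ and cut it into $n$ pieces of length $n$. By Lemma
\ref{add}, one of them has cost at most $a/n$; shift it to $[0,n]$. By
Lemma \ref{compact} and a diagonal argument, a subsequence of these
pieces converges locally uniformly to a path $\rho$ on $[0,\infty)$
such that $I_T(\rho)=0$ for all $T$, and
\begin{equation}
\label{far}
\int_k^{k+1}d(\rho_t,\M_i)\,dt\;\ge\;\delta\quad
\text{for all integers $k\ge0$ and $1\le i\le l$}\;.
\end{equation}

Since $J_{sG}=sL_G+O(s^2)$ as $s\to0$, a path of zero cost satisfies
$L_G=0$ for all $G$, that is, it is a weak solution of \eqref{rdeq}.
As $\rho$ is bounded and $F$ is a polynomial, $\rho$ is smooth for
$t>0$ by parabolic regularity \cite{lsu}. If $\Phi'=-F$,
\begin{equation*}
\frac d{dt}\int_\T\Big\{\frac14(\nabla\rho_t)^2+\Phi(\rho_t)\Big\}\,d\theta
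\;=\;-\,\|\partial_t\rho_t\|_2^2\;,
\end{equation*}
so that $\int_1^\infty\|\partial_t\rho_t\|_2^2\,dt<\infty$. Hence
$\sup_{0\le t\le1}\|\rho_{k+t}-\rho_k\|_2\to0$ as $k\to\infty$. By
Lemma \ref{compact} again, the paths $(\rho_{k+t}:0\le t\le1)$ converge
along a subsequence to a path of zero cost, which is then constant in
time. Its value is a bounded weak solution of \eqref{seeq}, hence a
classical one, and belongs to some $\M_i$. This contradicts
\eqref{far}.
\end{proof}

\section{The quasi-potential}
\label{sec4}

We prove here a global and a local upper bound on $V$, and we deduce
Proposition \ref{visit} from the second one. The global bound is read
off the microscopic dynamics. Let $A=c_+-\log\sinh c_-$, a positive
number.

\begin{lemma}
\label{bounded}
For all profiles $\gamma$, $\gamma'$, we have $V(\gamma,\gamma')\le A$.
\end{lemma}

\begin{proof}
Regard operators as matrices indexed by $X_N$, and let
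$(\sigma_xf)(\eta)=f(\eta^x)$. Entry by entry,
\begin{equation*}
\mc L_N\;+\;c_+N\,{\rm Id}\;\ge\;N^2\mc L_K\;+\;c_-\sum_x\sigma_x\;.
\end{equation*}
Both sides have nonnegative entries after adding $N^3\,{\rm Id}$, so
their exponentials are ordered in the same way. The sum
$\sum_x\sigma_x$ is invariant under permutations of the sites, and
therefore commutes with $\mc L_K$. As the $\sigma_x$ are commuting
involutions,
\begin{equation*}
e^{\mc L_N}\;\ge\;e^{-c_+N}\,e^{N^2\mc L_K}
\prod_x\big(\cosh c_-\,{\rm Id}+\sinh c_-\,\sigma_x\big)\;.
\end{equation*}
The entries of the product over $x$ are at least $(\sinh c_-)^N$, and
$e^{N^2\mc L_K}$ is a stochastic matrix. Thus the process goes from any
configuration to any other in time $1$ with probability at least
$e^{-AN}$.

Choose configurations whose empirical measures converge to $\gamma$ and
to $\gamma'$. By the upper bound of Theorem \ref{dldp}, for every $r>0$
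the closed set $\{\pi:d(\pi_1,\gamma')\le r\}$ meets the compact set
$\{I_1(\cdot|\gamma)\le A\}$. Let $r\downarrow0$.
\end{proof}

We turn to the local bound.

\begin{lemma}
\label{cheap}
\textup{(a)} A path which rests at a point of $\M_{\rm sol}$ has zero
cost, and $V(\bar\rho,\bar\rho')=0$ if $\bar\rho$, $\bar\rho'$ belong
to the same set $\M_i$.

\textup{(b)} There are $\kappa>0$ and $C_1<\infty$ such that, for
$\bar\rho\in\M_{\rm sol}$ and any profile $\gamma\in H^1(\T)$ with
$\|\gamma-\bar\rho\|_\infty\le\kappa$,
\begin{equation*}
V(\gamma,\bar\rho)+V(\bar\rho,\gamma)\;\le\;
C_1\,\|\gamma-\bar\rho\|_\infty\,\big(1+\|\nabla\gamma\|_2^2\big)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\kappa>0$ such that $F>0$ on $[0,2\kappa]$ and $F<0$ on
$[1-2\kappa,1]$. By \eqref{seeq},
$F(\min\bar\rho)\le0\le F(\max\bar\rho)$, so all equilibria take values
in $[2\kappa,1-2\kappa]$. Let $b>0$ be a common lower bound for
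$\chi/2$, $B$ and $D$ on $[\kappa,1-\kappa]$.

Consider a continuous path $\rho$ with values in $[\kappa,1-\kappa]$
and $\nabla\rho\in L^2$. Since $\psi(r)+\psi(-r)\ge r^2$, we have
$R_G(\rho)\ge b\int_0^T\{\|G_t\|_2^2+\|\nabla G_t\|_2^2\}\,dt$. Hence,
if $L_G(\rho)=\int_0^T\{\lan f_t,G_t\ran+\lan h_t,\nabla G_t\ran\}\,dt$
for all $G$, then
\begin{equation}
\label{quad}
I_T(\rho)\;\le\;\frac1{4b}\int_0^T\big\{\|f_t\|_2^2+\|h_t\|_2^2\big\}\,dt\;.
\end{equation}

For (a), take $\rho_t=\bar\rho(\cdot+\omega t/T)$. Then
$f_t=(\omega/T)\nabla\rho_t$ and $h=0$, and the cost is at most
$\omega^2\|\nabla\bar\rho\|_2^2/(4bT)$. This vanishes if $\omega=0$,
and tends to $0$ as $T\to\infty$ in any case.

For (b), we may assume that $T:=\|\gamma-\bar\rho\|_\infty>0$. Let
$\rho$ be the linear interpolation between $\gamma$ and $\bar\rho$ in
time $T$, in either direction. Apply \eqref{quad} with
$f=\partial_t\rho-F(\rho)$ and $h=(1/2)\nabla\rho$. Here
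$|f|\le1+\|F\|_\infty$ and
$\|h_t\|_2\le\|\nabla\gamma\|_2+\max_i\|\nabla\bar\rho_i\|_2$, which
gives the bound.
\end{proof}

By (a), $V_i=V(\bar\rho_i,\cdot)$ and
$v_{ij}=V(\bar\rho_i,\bar\rho_j)$. We say that a path $\pi$ makes an
\emph{$\e$-visit} to $\M_i$ at time $t$ if
\begin{equation*}
V(\pi_t,\bar\rho_i)\;+\;V(\bar\rho_i,\pi_t)\;\le\;\e\;.
\end{equation*}
The next result relates this notion to the continuous functionals
\eqref{di}.

\begin{proposition}
\label{visit}
For all $a,\e>0$, there is an integer $T=T(a,\e)$ with the following
property. If $I_T(\rho)\le a$ and $\mf d_i(\rho)=\min_j\mf d_j(\rho)$,
then $\rho$ makes an $\e$-visit to $\M_i$ at some time in $(0,T)$.
\end{proposition}

\begin{proof}
Let $M=2C_0(a+1)+2$. The profiles with $\|\nabla\gamma\|_2^2\le M$,
together with $\M_{\rm sol}$, form a compact subset of $C(\T)$. On this
set the distance $d$ and the uniform distance are therefore uniformly
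equivalent. By Lemma \ref{cheap}, there exists $\delta>0$ such that,
for all $i$,
\begin{equation*}
\|\nabla\gamma\|_2^2\le M\,,\ \ d(\gamma,\M_i)\le M\delta
\quad\Longrightarrow\quad
V(\gamma,\bar\rho_i)+V(\bar\rho_i,\gamma)\le\e\;.
\end{equation*}
Let $T$ be given by Lemma \ref{long} for $a$ and $\delta$. If $\rho$
and $i$ are as in the statement, then $\mf d_i(\rho)\le\delta$. Let $k$
attain the minimum in \eqref{di}. By Lemmata \ref{add} and
\ref{energy},
\begin{equation*}
\int_{k+1/4}^{k+3/4}\Big\{\|\nabla\rho_t\|_2^2
+\frac1\delta\,d(\rho_t,\M_i)\Big\}\,dt\;\le\;C_0(a+1)+1\;=\;\frac M2\;.
\end{equation*}
The integrand is thus at most $M$ at some time $t$, and at this time
$\rho$ makes an $\e$-visit to $\M_i$.
\end{proof}

\section{The static large deviations principle}
\label{sec5}

This section contains the proof of Theorem \ref{sldp}. It relies on
three classical facts.

\begin{enumerate}
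\item[(F1)] Every sequence of probability measures on a compact metric
  space has a subsequence which satisfies a large deviations principle
  with a good rate function \cite[Lemma 4.1.23]{dz}.
\item[(F2)] On metric spaces, the rate function of a large deviations
  principle is unique. A continuous map $\Theta$ transforms a principle
  with good rate function $I$ into one with good rate function
  $y\mapsto\inf\{I(x):\Theta(x)=y\}$
  \cite[Lemma 4.1.4 and Theorem 4.2.1]{dz}.
\item[(F3)] If a stochastic matrix $p$ on $\{1,\dots,l\}$ has positive
  off-diagonal entries, its invariant probability measure is
  proportional to $i\mapsto\sum_{g\in\ms T(i)}\prod_{(m,n)\in g}p(m,n)$
  \cite[Chapter 6, Lemma 3.1]{fw}.
\end{enumerate}

Fix a subsequence along which $\mc P^N$ satisfies a large deviations
principle with a good rate function $U$. Until the end of Subsection
\ref{ssweights}, $N$ runs along this subsequence. We show that $U=W$.

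\subsection{The stationary process}

Let $\bb Q^N_T=\sum_\eta\mu^N(\eta)\,Q_{T,\eta}$ be the law of the
empirical measure process in the stationary state, and let
\begin{equation*}
\bb I_T(\pi)\;=\;U(\pi_0)\;+\;I_T(\pi)\;.
\end{equation*}
By Lemma \ref{compact}, $\bb I_T$ is a good rate function.

\begin{lemma}
\label{mixture}
For every $T>0$, $\bb Q^N_T$ satisfies a large deviations principle
with rate function $\bb I_T$.
\end{lemma}

\begin{proof}
Let $\mc O$ be an open set, and let $\pi\in\mc O$ be such that
$\bb I_T(\pi)<\infty$. If the radius of a ball $\mc B_N$ centered at
$\pi_0$ tends to $0$ slowly enough, then
$\liminf_NN^{-1}\log\mc P^N(\mc B_N)\ge-U(\pi_0)$. Let $\eta^N$
minimize $Q_{T,\eta}(\mc O)$ under the constraint
$\pi^N(\eta)\in\mc B_N$. Then $\pi^N(\eta^N)\to\pi_0$ and
$\bb Q^N_T(\mc O)\ge\mc P^N(\mc B_N)\,Q_{T,\eta^N}(\mc O)$. By Theorem
\ref{dldp}, $\liminf_NN^{-1}\log\bb Q^N_T(\mc O)\ge-\bb I_T(\pi)$.

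Let $\mc C$ be a closed set. Cover the compact space $\M_+$ by at most
$N$ balls of radius $r_N$, where $r_N\to0$. For one of these balls,
$\mc B_N$, and for some $\eta^N$ with $\pi^N(\eta^N)\in\mc B_N$,
\begin{equation*}
\bb Q^N_T(\mc C)\;\le\;N\,\mc P^N(\mc B_N)\,Q_{T,\eta^N}(\mc C)\;.
\end{equation*}
Pass to a subsequence along which $N^{-1}\log\bb Q^N_T(\mc C)$ tends to
its limit superior and $\pi^N(\eta^N)$ converges to a profile $\gamma$.
Every closed ball centered at $\gamma$ eventually contains $\mc B_N$,
and $U$ is lower semicontinuous. Hence
$\limsup_NN^{-1}\log\mc P^N(\mc B_N)\le-U(\gamma)$. By Theorem
\ref{dldp}, the limit of $N^{-1}\log\bb Q^N_T(\mc C)$ is at most
$-U(\gamma)-\inf_{\mc C}I_T(\cdot|\gamma)\le-\inf_{\mc C}\bb I_T$.
\end{proof}

The law of $\pi_T$ under $\bb Q^N_T$ is $\mc P^N$. Therefore, by (F2),
\begin{equation}
\label{bellman}
U(\varrho)\;=\;\inf\big\{\bb I_T(\pi):\pi_T=\varrho\big\}
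\quad\text{for all $T>0$}\;,
\end{equation}
and the infimum is attained when it is finite. In particular,
$U=\infty$ outside $\M_{+,1}$, and
\begin{equation}
\label{sub}
U(\varrho')\;\le\;U(\varrho)\;+\;V(\varrho,\varrho')\;.
\end{equation}
Since $U$ is a good rate function, it vanishes at some point, which
must be a profile. By \eqref{sub} and Lemma \ref{bounded},
\begin{equation}
\label{UA}
U\;\le\;A\quad\text{on }\M_{+,1}\;.
\end{equation}
Set $u_i=U(\bar\rho_i)$. If a path $\pi$ on $[0,T]$ makes an
$\e$-visit to $\M_i$ at time $s$, and $0<s<t\le T$, then
\begin{equation}
\label{cut}
\bb I_T(\pi)\;\ge\;u_i\;+\;V_i(\pi_t)\;-\;\e\;.
\end{equation}
Indeed, $\bb I_T(\pi)\ge U(\pi_s)+V(\pi_s,\pi_t)$ by Lemma \ref{add}
and \eqref{sub}, while $u_i\le U(\pi_s)+V(\pi_s,\bar\rho_i)$ and
$V_i(\pi_t)\le V(\bar\rho_i,\pi_s)+V(\pi_s,\pi_t)$.

\begin{proposition}
\label{shape}
We have $U=\min_i\{u_i+V_i\}$ and $\min_iu_i=0$.
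\end{proposition}

\begin{proof}
By \eqref{sub}, $U\le u_i+V_i$ for all $i$. Conversely, let
$U(\varrho)<\infty$, so that $U(\varrho)\le A$. Fix $\e>0$, let
$T=T(A,\e)$, and let $\pi$ attain the infimum in \eqref{bellman}. By
Proposition \ref{visit}, $\pi$ makes an $\e$-visit to some $\M_i$ at a
time in $(0,T)$. By \eqref{cut} with $t=T$,
$U(\varrho)\ge u_i+V_i(\varrho)-\e$. This proves the first identity.
The second one follows by evaluating it at a zero of $U$.
\end{proof}

\subsection{The weights}
\label{ssweights}

It remains to compute the numbers $u_i$. To do so, we compare the
labels of two time windows.

\begin{proposition}
\label{weights}
For $1\le i\le l$, $u_i=w_i-w$.
\end{proposition}

\begin{proof}
Fix $\e>0$, and let $T=T(2A,\e)$. Since resting at an equilibrium costs
nothing, we may choose $S>T$ and, for all $i$, $j$, a path $\pi^{ij}$
on $[0,S+T]$ of cost at most $v_{ij}+\e$ which equals $\bar\rho_i$ on
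$[0,T]$ and $\bar\rho_j$ on $[S,S+T]$.

For a path $\pi$ on $[0,S+T]$, let $\mf d_i(\pi)$ and $\mf d'_i(\pi)$
be the functional \eqref{di} evaluated at $(\pi_t:0\le t\le T)$ and at
$(\pi_{S+t}:0\le t\le T)$, respectively. The labels $\lambda$ and
$\lambda'$ are the smallest indices which minimize $i\mapsto\mf d_i$
and $i\mapsto\mf d'_i$. Let
\begin{equation*}
p_N(i,j)\;=\;\bb Q^N_{S+T}\big[\lambda=i\,,\,\lambda'=j\big]\;.
\end{equation*}
By stationarity, $\lambda$ and $\lambda'$ have the same law:
\begin{equation}
\label{balance}
\sum_jp_N(i,j)\;=\;\sum_jp_N(j,i)\quad\text{for all $i$}\;.
\end{equation}
We claim that, for $N$ large enough and all $i$, $j$,
\begin{equation}
\label{pij}
\Big|\,\frac1N\log p_N(i,j)\;+\;u_i\;+\;v_{ij}\,\Big|\;\le\;3\e\;.
\end{equation}

The event $\{\lambda=i,\lambda'=j\}$ contains the open set on which
$\mf d_i<\mf d_m$ for all $m\ne i$ and $\mf d'_j<\mf d'_n$ for all
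$n\ne j$. This set contains $\pi^{ij}$, and
$\bb I_{S+T}(\pi^{ij})\le u_i+v_{ij}+\e$. The lower bound on $p_N(i,j)$
thus follows from Lemma \ref{mixture}.

The same event is contained in the closed set on which
$\mf d_i=\min_m\mf d_m$ and $\mf d'_j=\min_n\mf d'_n$. By Lemma
\ref{mixture}, it is enough to show that
$\bb I_{S+T}(\pi)\ge u_i+v_{ij}-2\e$ for every $\pi$ in this set. This
is clear if $\bb I_{S+T}(\pi)>2A$, because $u_i$ and $v_{ij}$ are at
most $A$. Otherwise Proposition \ref{visit} applies in both windows:
$\pi$ makes an $\e$-visit to $\M_i$ at a time $s\in(0,T)$, and an
$\e$-visit to $\M_j$ at a time $t\in(S,S+T)$. The second visit gives
$v_{ij}\le V_i(\pi_t)+\e$, and \eqref{cut} completes the proof of
\eqref{pij}.

The rows of $p_N$ have sums at most $1$. Increase the diagonal entries
so that these sums become $1$. By \eqref{balance}, the resulting matrix
is doubly stochastic, so its invariant measure is uniform. By (F3), the
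sum
\begin{equation*}
Z_N\;=\;\sum_{g\in\ms T(i)}\ \prod_{(m,n)\in g}p_N(m,n)\;,
\end{equation*}
which involves no diagonal entry, does not depend on $i$. In a tree
rooted at $i$, exactly one edge leaves each vertex $m\ne i$. Hence, by
\eqref{pij}, for $N$ large enough and all $i$,
\begin{equation*}
\Big|\,\frac1N\log Z_N\;+\;\sum_{m=1}^lu_m\;-\;u_i\;+\;w_i\,\Big|
\;\le\;3\,l\,\e\;.
\end{equation*}
It follows that $|(w_i-u_i)-(w_j-u_j)|\le6\,l\,\e$ for all $i$, $j$. As
$\e$ is arbitrary, $w_i-u_i$ does not depend on $i$. Its value is $w$
because $\min_iu_i=0$.
\end{proof}

\subsection{Proof of Theorem \ref{sldp}}

By (F1) and Propositions \ref{shape} and \ref{weights}, every
subsequence of $\mc P^N$ has a further subsequence which satisfies the
large deviations principle with rate function $U=W$. Applying this to a
subsequence which attains the limit superior for $\mc C$, or the limit
inferior for $\mc O$, gives the two bounds for the whole sequence.
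Being equal to the good rate function $U$, the function $W$ is lower
semicontinuous and has compact level sets. By \eqref{UA}, it is bounded
by $A$ on $\M_{+,1}$. \qed

\end{document}
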